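\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsfonts,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}
\def \ge {\geqslant}
\def \le {\leqslant}

\title[Finite subgroups of anisotropic groups]{A short proof of boundedness for finite subgroups of anisotropic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

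\begin{abstract}
By a theorem of Shramov and Vologodsky, finite subgroups of an anisotropic
reductive group have bounded orders if the base field is perfect and contains
all roots of~$1$. We give a short proof based on the pigeonhole principle.
In characteristic zero it uses no structure theory of algebraic groups.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the orders of finite groups of rational points of a linear
algebraic group. Such an algebraic group over a field $\KK$ is
\emph{anisotropic} if none of its subgroups is isomorphic over $\KK$ to the
multiplicative group~$\Gm$. The field $\KK$ \emph{contains all roots of~$1$}
if each polynomial $x^n-1$, $n\ge 1$, is a product of linear factors
over~$\KK$. Our goal is a simple proof of the following result of
C.\,Shramov and V.\,Vologodsky.

\begin{theorem}[{\cite[Theorem~1.1]{SV}}]\label{theorem:main}
Suppose that a perfect field $\KK$ contains all roots of~$1$. Then for every
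anisotropic reductive group $G$ over $\KK$ the orders of the finite subgroups
of $G(\KK)$ are bounded by a constant that depends only on~$G$.
\end{theorem}

We obtain it in an explicit form. Let us say that a linear algebraic group
$G\subset\GL_N$ is \emph{defined in degree~$d$} if $G(\bar{\KK})$ is the set
of common zeros in $\GL_N(\bar{\KK})$ of some polynomials in the matrix
entries that have coefficients in $\KK$ and degree at most~$d$. Every
$G\subset\GL_N$ is defined in some degree~$d\ge 1$. Hence
Theorem~\ref{theorem:main} follows from assertion~(ii) below.

\begin{theorem}\label{theorem:explicit}
Suppose that a field $\KK$ contains all roots of~$1$. Let $G\subset\GL_N$ be
an anisotropic linear algebraic group over $\KK$ defined in degree $d\ge 1$,
and put $M=(2d)^N$. Then every finite subgroup $\Gamma\subset G(\KK)$ has the
following properties.
\begin{itemize}
\item[(i)] The largest divisor of $|\Gamma|$ that is invertible in $\KK$
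divides~$M!$.
\item[(ii)] If $\KK$ is perfect and $G$ is reductive, then $|\Gamma|$ divides
$r\cdot M!$, where $r$ is the number of connected components
of~$G_{\bar{\KK}}$.
\end{itemize}
\end{theorem}

For projective orthogonal groups Theorem~\ref{theorem:main} goes back to
T.\,Bandman and Yu.\,Zarhin~\cite{BZ}, and A.\,Guld~\cite{Guld} proved a
related result for forms of flag varieties. The general proof in~\cite{SV}
places each element of finite order in a torus defined over~$\KK$. It bounds
the order of this element using the Galois action on the cocharacter lattice
and Minkowski's theorem on finite subgroups of~$\GL_n(\mathbb{Z})$, and then
passes from the exponent of $\Gamma$ to its order by a theorem of Herzog and
Praeger~\cite{HP}. Elements of order $\Char\KK$ are excluded by quoting a
theorem of Borel and Tits~\cite{BT}. For other results on how close a finite
abelian subgroup is to a torus, see~\cite[\S3]{Xu} and~\cite{ORS}.

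Our argument works with the diagonal matrices of $\GL_N$ instead of the tori
of~$G$. A finite abelian subgroup whose order is invertible in $\KK$ can be
diagonalized over~$\KK$. If it is large, then some diagonal one-parameter
subgroup meets $G$ in more points than the degrees of the equations allow,
and so lies in~$G$. This observation and Sylow's theorem replace all the
steps listed above except the last one. That step is needed only in positive
characteristic, and we include a proof of it.

Note that our bound depends on an embedding of~$G$. The supplementary
estimates in terms of the rank of $G$ given in
\cite[Theorem~3.7 and Corollary~3.8]{SV} are of a different kind, and we do
not reprove them.

\smallskip
The note is organized as follows. In~\S\ref{section:abelian} we bound abelian
subgroups and deduce Theorem~\ref{theorem:explicit}(i). This already gives
Theorem~\ref{theorem:main} in characteristic zero.
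In~\S\ref{section:reductive} we treat elements of order $\Char\KK$ and
complete the proof.

\smallskip
We write $\bar{\KK}$ for an algebraic closure of~$\KK$. Linear algebraic
groups are smooth, and reductive groups are allowed to be disconnected. The
neutral component and the unipotent radical of a group $H$ are denoted by
$H^\circ$ and~$R_u(H)$.

\section{Abelian subgroups}
\label{section:abelian}

In this section we prove Theorem~\ref{theorem:explicit}(i).

The key step is the next lemma. The use of the pigeonhole principle in it is
Dirichlet's argument for simultaneous approximation. Arguments of this kind
are familiar from the study of torsion points on subvarieties of tori; for
that subject see~\cite[Chapter~1]{Zannier}.

\begin{lemma}\label{lemma:abelian}
Let $\KK$ and $G\subset\GL_N$ be as in Theorem~\ref{theorem:explicit}, and
let $A\subset G(\KK)$ be a finite abelian subgroup whose order $m$ is
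invertible in~$\KK$. Then $m\le (2d)^N$.
\end{lemma}

\begin{proof}
The polynomial $x^m-1$ has $m$ distinct roots $1,\zeta,\ldots,\zeta^{m-1}$
in~$\KK$. The elements of $A$ commute and are annihilated by this polynomial,
so they are simultaneously diagonalizable over~$\KK$. Conjugation by an
element of $\GL_N(\KK)$ is a linear change of the matrix entries, and thus
preserves the assumptions on~$G$. Hence we may assume that every element of
$A$ has the form
$$
\diag(\zeta^{a_1},\ldots,\zeta^{a_N}),\qquad 0\le a_i<m.
$$
In this way $A$ gives $m$ distinct integer points $(a_1,\ldots,a_N)$ of the
cube~$[0,m)^N$.

Suppose that $m>(2d)^N$. Cut the cube into $(2d)^N$ half-open cubes with
side~$\frac{m}{2d}$. Two of our points lie in the same small cube. Their
difference is a non-zero integer vector $(w_1,\ldots,w_N)$ with
$|w_i|<\frac{m}{2d}$ for all~$i$. Consider the homomorphism
$$
\lambda\colon\Gm\to\GL_N,\qquad \lambda(t)=\diag(t^{w_1},\ldots,t^{w_N}).
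$$
The matrix $\lambda(\zeta)$ is a ratio of two elements of $A$, so
$\lambda(\zeta^k)\in A$ for every~$k$.

Let $f$ be one of the polynomials of degree at most $d$ that define~$G$. Each
exponent in the Laurent polynomial $f(\lambda(t))$ is a sum of at most $d$
terms~$w_i$, so it lies strictly between $-\frac{m}{2}$ and~$\frac{m}{2}$.
Thus $f(\lambda(t))$ is a power of $t$ times a polynomial of degree less
than~$m$. Since it vanishes at the $m$ points $1,\zeta,\ldots,\zeta^{m-1}$,
it is identically zero.

Therefore $G$ contains the image of~$\lambda$. This image is isomorphic to
$\Gm$ over~$\KK$: dividing the $w_i$ by their greatest common divisor does
not change it, and turns $\lambda$ into a closed embedding. This contradicts
the assumption that $G$ is anisotropic.
\end{proof}

The passage to arbitrary finite groups rests on a classical observation;
see~\cite{AG} for sharper bounds of this type.

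\begin{lemma}\label{lemma:factorial}
Let $\ell$ be a prime. Every finite $\ell$-group $P$ has an abelian
subgroup~$A$ such that $|P|$ divides~$|A|!$.
\end{lemma}

\begin{proof}
Let $A$ be maximal among the abelian normal subgroups of $P$, and let $C$ be
its centralizer. If $C\neq A$, then $C/A$ is a non-trivial normal subgroup of
the $\ell$-group $P/A$, so it contains a non-trivial element $xA$ of the
center of~$P/A$. Then $A$ and $x$ generate a larger abelian normal subgroup,
which is impossible. Hence $C=A$. This means that $P/A$ acts faithfully by
conjugation on the set $A\setminus\{1\}$, so $|P/A|$ divides~$(|A|-1)!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:explicit}(i)]
Let $\ell\neq\Char\KK$ be a prime, and let $P$ be a Sylow $\ell$-subgroup
of~$\Gamma$. By Lemma~\ref{lemma:abelian} every abelian subgroup of $P$ has
order at most~$M$. So $|P|$ divides $M!$ by Lemma~\ref{lemma:factorial}.
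The numbers $|P|$ for different $\ell$ are coprime, so their product also
divides~$M!$.
\end{proof}

\begin{remark}
Lemma~\ref{lemma:abelian} is sharp up to the factor~$2^N$. Indeed, if $d$ is
invertible in $\KK$, then the diagonal matrices $g$ with $g^d=1$ form a
finite, hence anisotropic, group of order $d^N$ defined in degree~$d$.
\end{remark}

\section{Reductive groups}
\label{section:reductive}

In this section we deal with elements of order $\Char\KK$ and prove
Theorem~\ref{theorem:explicit}(ii).

Let $\KK$ be perfect. We identify algebraic groups with their groups of
$\bar{\KK}$-points, and do not assume that a subgroup is defined over $\KK$
unless we say so. A closed subgroup of a group defined over $\KK$ is itself
defined over $\KK$ if and only if it is stable under $\Gal(\bar{\KK}/\KK)$,
see~\cite[AG.14.4]{Borel}. We will use the following textbook facts about a
connected linear algebraic group $H$ and a Borel subgroup~$B\subset H$.

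\begin{itemize}
\item[(a)] The conjugates of $B$ cover $H$, the variety $H/B$ is projective,
and the unipotent elements of $B$ form a closed nilpotent normal
subgroup~$B_u$ of~$B$. A connected solvable group acting on a non-empty
projective variety has a fixed point.
See~\cite[10.4, 10.6, 11.1, 11.10]{Borel}.

\item[(b)] If $H$ is reductive, then any two Borel subgroups contain a common
maximal torus of~$H$, and some two of them intersect exactly in a maximal
torus. See~\cite[14.1, 14.13]{Borel}.

\item[(c)] If $H$ is reductive and $T\subset B$ is a maximal torus, then the
weights of $T$ in $\Lie B_u$ form a system of positive roots, and every
closed subgroup of $B_u$ normalized by $T$ is connected.
See~\cite[\S14]{Borel} and~\cite[28.1]{Humphreys}.

\item[(d)] The maximal tori of $H$ are conjugate, and if $H$ is defined
over~$\KK$, then so is one of them. A torus over $\KK$ that has a non-trivial
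character defined over $\KK$ contains~$\Gm$ over~$\KK$.
See~\cite[8.15, 11.3, 18.2]{Borel}.
\end{itemize}

The next result is due to Borel and Tits, see~\cite[Corollary~3.8]{BT}. The
proof below is a shortening of the known argument presented
in~\cite[30.3]{Humphreys}. That argument shows that a certain normalizer is
parabolic, while we only need it to contain a maximal torus.

\begin{proposition}\label{proposition:order-p}
Let $G$ be a connected reductive group over a perfect field $\KK$ of
characteristic~$p>0$. If $G(\KK)$ contains an element $u$ of order $p$, then
$G$ is not anisotropic.
\end{proposition}

\begin{proof}
Consider the closed unipotent subgroups of $G$ that are defined over $\KK$,
contain~$u$, and lie in some Borel subgroup. By~(a), the group generated by
$u$ is one of them. Choose such a subgroup $U$ of maximal dimension, and let
$H$ be the neutral component of its normalizer. The groups $H$ and $R_u(H)$
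are Galois stable, so they are defined over~$\KK$. We will show that $H$
contains a maximal torus of~$G$.

Every closed connected solvable subgroup $S\subset H$ lies together with $U$
in a Borel subgroup of~$G$. Indeed, for a Borel subgroup $B\subset G$ the
fixed locus of $U$ in $G/B$ is non-empty, closed, and $S$-invariant, so by~(a)
it contains a point fixed by~$S$. Taking $S=R_u(H)$, we see that
$R_u(H)\cdot U$ is again one of the subgroups considered above. Since
$\dim U$ is maximal and $R_u(H)$ is connected, we get $R_u(H)\subset U$.

By~(b) applied to $H/R_u(H)$, there are Borel subgroups $S_1$ and $S_2$ of
$H$ such that all unipotent elements of $S_1\cap S_2$ lie in $R_u(H)$, and
hence in~$U$. Choose Borel subgroups $B_i$ of $G$ containing $S_i$ and~$U$.
The group $(B_i\cap H)^\circ$ is connected, solvable, and contains~$S_i$, so
it equals~$S_i$. By~(b), there is a maximal torus $T$ of $G$ in
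$B_1\cap B_2$. The group
$$
R=(B_1)_u\cap (B_2)_u
$$
contains $U$ and is normalized by~$T$. It is nilpotent by~(a) and connected
by~(c).

We claim that $R=U$. Otherwise, let $C$ be the last term of the lower central
series of $R$ that is not contained in~$U$. Then
$[C,U]\subset [C,R]\subset U$, so $C$ normalizes~$U$. Like all terms of this
series, $C$ is connected. Hence $C\subset (B_i\cap H)^\circ=S_i$
for~$i=1,2$. Since $C$ is unipotent, this gives $C\subset U$, a
contradiction.

Thus $U$ is a non-trivial connected subgroup of $(B_1)_u$, and $T\subset H$.
The character
$$
\chi\colon H\to\Gm,\qquad \chi(h)=\det\big(\Ad(h)|_{\Lie U}\big),
$$
is defined over~$\KK$. By~(c), its restriction to $T$ is a non-empty sum of
positive roots, and so is non-trivial. By~(d), some $H$-conjugate $T'$ of $T$
is defined over~$\KK$. The character $\chi$ is non-trivial on $T'$ as well,
so $T'$ contains $\Gm$ over $\KK$, again by~(d).
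\end{proof}

We can now finish the proof of the main theorem.

\begin{proof}[Proof of Theorems~\ref{theorem:explicit}(ii)
and~\ref{theorem:main}]
If $\Char\KK=0$, then $|\Gamma|$ divides $M!$ by
Theorem~\ref{theorem:explicit}(i). Suppose that $\Char\KK=p>0$, and let $P$
be a Sylow $p$-subgroup of~$\Gamma$. The group $G^\circ$ is anisotropic, so
$P\cap G^\circ(\KK)$ is trivial by Proposition~\ref{proposition:order-p}.
Hence $P$ embeds into $G/G^\circ$, and $|P|$ divides~$r$. The number
$|\Gamma|/|P|$ divides $M!$ by Theorem~\ref{theorem:explicit}(i). In both
cases $|\Gamma|$ divides $r\cdot M!$, which does not depend on~$\Gamma$.
\end{proof}

\begin{remark}
The assumptions that $\KK$ is perfect and $G$ is reductive were used only
through Proposition~\ref{proposition:order-p}. Neither can be omitted in
positive characteristic. For the first one, see~\cite[Example~4.8]{SV}. For
the second one, take the additive group $\Ga$ over an algebraic closure of a
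finite field.
\end{remark}

\end{document}
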